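\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{main}}

\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\wb}{wb}
\DeclareMathOperator{\window}{window}
\newcommand{\hy}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sinfty}{S^2_\infty}
\newcommand{\bd}{\partial}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Only windows break]{Only windows break:\\ a proof by cancellation of ideal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thurston's theorem that the hyperbolic structures on a pared $3$-manifold with incompressible boundary are bounded on each component of the complement of the window. The main ingredient is an identity between chains: the ideal triangles of the pleated boundary which stay near a given point add up to a boundary. No real trees, measured laminations or uniform injectivity theorem are needed.

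The second half of Thurston's statement, which locates the divergence of a sequence, was shown by Ohshika to be false as printed. We prove a corrected version with the same tools.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Thurston devoted three papers to the ways in which hyperbolic structures on a $3$-manifold can diverge. The first \cite{ThI} shows that on an acylindrical manifold they cannot, and the second \cite{ThII} treats interval bundles. The third \cite{ThIII} shows that in any manifold with incompressible boundary, divergence is confined to the interval bundles. We will give a short proof of this last result.

Let $(M,P)$ be a \emph{pared manifold}. Thus $M$ is compact, orientable and irreducible, $P\subset\bd M$ is a disjoint union of incompressible annuli and tori, every noncyclic abelian subgroup of $\pi_1M$ is conjugate into $P$, and every $\pi_1$-injective annulus with boundary in $P$ is homotopic \emph{rel} boundary into $P$. We assume that $\bd_0M=\bd M-P$ is incompressible and, to avoid trivialities, that $\pi_1M$ is nonabelian. The space $\AH(M,P)$ consists of the conjugacy classes of discrete faithful representations $\pi_1M\to\PSL_2\mathbb C$ which are parabolic on $P$. Orientability is only a convenience; see \S\ref{sec:main}.

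The \emph{window} of $(M,P)$ is an interval bundle over a surface $\wb(M,P)$. It is made of the interval bundles of the characteristic submanifold, together with thickenings of the frontier annuli of the solid and thickened tori of that submanifold, redundant ones being discarded. The boundary curves of the frontier of the window form the \emph{frame}. We take the following description from the theory of the characteristic submanifold (\cite{JS}, \cite{Joh}; for pared manifolds see \cite[\S11]{Mor} and \cite[Chapter 5]{CM}). The frontier of the window consists of incompressible annuli, none homotopic \emph{rel} boundary into $\bd_0M$. Each component of $M-\window(M,P)$ is of one of three types.
\begin{description}
\item[(W1)] A solid or thickened torus whose fundamental group has a subgroup of finite index conjugate into $P$.
\item[(W2)] A solid torus disjoint from $P$, whose meridian disks cross $\bd_0M$ in at least three essential arcs.
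\item[(W3)] A manifold $Q$ such that $(Q,P_Q)$ is an acylindrical pared manifold, where $P_Q$ is the union of $Q\cap P$ and the frontier of $Q$.
\end{description}
Here \emph{acylindrical} means that the components of $\bd_0Q=\bd Q-P_Q$ are incompressible and have negative Euler characteristic, and that every $\pi_1$-injective map of an annulus, with ends in $\bd_0Q$ or in torus components of $\bd Q$, is homotopic \emph{rel} boundary into $\bd Q$.

\begin{theorem}[Broken windows only]\label{main}
Let $R$ be a component of $M-\window(M,P)$. The restrictions to $\pi_1R$ of the representations in $\AH(M,P)$ form a bounded set, up to conjugacy.
\end{theorem}

This is the first paragraph of Theorem 0.1 of \cite{ThIII}. The second paragraph asserts that every sequence has a subsequence whose convergent subgroups are exactly those carried by the components of $M-X$, where $X$ is the part of the window over some incompressible subsurface. That assertion is false, as Ohshika discovered \cite{Ohs}.

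Here is a version of his example. Glue four thickened punctured tori to a solid torus along longitudinal annuli. The resulting book $M$ is hyperbolizable \cite{AC}, its window consists of the four pages, and $\pi_1M$ is the amalgam of the page groups $A_1,\dots,A_4$ over the binding $\langle c\rangle$. Let $\theta$ be the automorphism which fixes $A_1$ and $A_3$ and conjugates $A_2$ and $A_4$ by $c$. For $\rho\in\AH(M)$, the sequence $\rho\circ\theta^i$ is constant up to conjugacy on each of the closed surface groups $\langle A_1,A_3\rangle$ and $\langle A_2,A_4\rangle$. No subsequence converges on $\pi_1M$, since the sequence is constant on $A_1$ and unbounded on $A_2$. The components of $M-X$ which miss the binding have free fundamental groups, so both surface groups would have to be carried by the component containing the binding. That component would carry all of $H_1(M)$, hence all four pages, which is impossible.

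The trouble is that the pages around a solid torus can converge in several separate bunches. Nothing else goes wrong.

\begin{theorem}[How windows break]\label{second}
Every sequence in $\AH(M,P)$ has a subsequence for which there are a subsurface $x\subset\wb(M,P)$ with incompressible boundary, with interval bundle $X$ above it, and a $\pi_1M$-invariant partition of the components of $\tilde M-\tilde X$ into \emph{clusters}, as follows.
\begin{description}
\item[(a)] The subsequence converges up to conjugacy on the stabilizer of each cluster, and in particular on the fundamental group of each component of $M-X$.
\item[(b)] If some further subsequence converges up to conjugacy on a nontrivial subgroup $\Gamma$, then $\Gamma$ stabilizes a cluster.
\item[(c)] The partition is generated by grouping together certain components which adjoin a common lift of a component of type {\rm(W1)} or {\rm(W2)}. If these types do not occur, each cluster is a single component.
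\end{description}
\end{theorem}

A correction of this kind is due to Ohshika \cite{Ohs}, who expresses the regrouping by shuffling $M$, and whose proof uses the Morgan--Shalen theory.

\medskip
Thurston proved Theorem~\ref{main} in two steps. He bounded the length of the frame by a growth estimate for the geodesic flow on a branched surface. He then bounded the pieces of type (W3) by proving a uniform injectivity theorem for pleated surfaces, cutting $Q$ along its degenerating tetrahedra, attaching handles, and computing a degree. Morgan and Shalen \cite{MS} gave a second proof through real trees and measured laminations in $3$-manifolds, and the Rips theory \cite{BF}, \cite{Kap} gives a third; see the survey \cite{Lec}. The frame bound alone has further proofs, by Rees \cite{Rees} and in the appendix of \cite{BMNS}.

We keep Thurston's two steps, his spun triangulations, and his device of viewing $\hy^3$ from an ideal triangle. The only fact about overlapping pleated surfaces that we need is a pigeonhole lemma, proved in \S\ref{sec:ends}. Arguments of this kind occur in \cite{ThI}, in \cite{Rees}, and in the study of intersecting limit sets \cite{Sus}. Applied to three boundary planes at once, the lemma bounds the frame (\S\ref{sec:frame}).

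The main simplification is in \S\ref{sec:cancel}. We never examine how a tetrahedron degenerates. The boundary triangles bound a finite $3$-chain, and it follows formally that those which stay near a given point also bound (Proposition~\ref{cancel}). Cancellation of their sides then gives a pants decomposition of bounded length, and cancellation of the cuffs puts all the pants near the same point. The chain complex used is the one familiar from scissors congruence \cite{DS}; we have not found this use of it in the literature. The proof of Theorem~\ref{main} ends in \S\ref{sec:main}, and \S\ref{sec:second} is needed only for Theorem~\ref{second}. Unlike Thurston's bound for the frame, ours is not explicit.

\section{Common ends of pleated surfaces}\label{sec:ends}

Let $\rho_i$ be a sequence of discrete faithful representations of a torsion-free group $G$ in $\PSL_2\mathbb C$. In $G$, commutation is transitive on nontrivial elements, and nontrivial abelian subgroups are isomorphic to $\Z$ or $\Z^2$. To avoid repeated extraction of subsequences we fix a nonprincipal ultrafilter $\omega$. Limits and bounds are taken along $\omega$, and assertions about the $i$th terms are meant for $\omega$-almost all $i$.

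A \emph{viewpoint} is a sequence $p=(p_i)$ in $\hy^3$. We write $p\sim q$ if $d(p_i,q_i)$ is bounded. To see things \emph{from $p$}, move $p_i$ to the origin by an isometry and take limits in $\hy^3\cup\sinfty$. Let $\Lambda_p$ be the group of sequences $(g_i)$ in $G$, modulo $\omega$, for which $d(p_i,\rho_i(g_i)p_i)$ is bounded. It acts on $\hy^3$ as seen from $p$. The constant sequences in it form a subgroup $G_p\subset G$. A subgroup of $G$ is \emph{bounded} if it lies in some $G_p$. An element or curve is bounded if its translation length is.

Call $p$ \emph{thick} if the injectivity radius at $p_i$ has positive limit, and \emph{thin} otherwise. If $p$ is thick, the torsion-free group $\Lambda_p$ acts faithfully and discretely, so the stabilizer of any point of $\sinfty$ is abelian. If $p$ is thin, every ball of fixed radius about $p_i$ lies in one component of the Margulis thin part, so $\Lambda_p$ itself is abelian. When $q\not\sim p$, the group $\Lambda_p\cap\Lambda_q$ fixes the limit of $q$ seen from $p$. Hence a nonabelian bounded subgroup determines its viewpoint up to $\sim$, and that viewpoint is thick.

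A \emph{multicurve} on a surface is a family of disjoint, nonparallel simple closed curves, none bounding a disk or M\"obius band. Let $S$ be a compact surface with $\chi(S)<0$ and $\pi_1S\subset G$, and let $Y\supset\bd S$ be a nonempty multicurve of oriented two-sided curves. Assume that the curves of $\bd S$ are bounded and that the other curves of $Y$ are loxodromic. Fix an ideal triangulation of $S-Y$. Its vertices in $\tilde S$ are the lifts of the curves of $Y$; send each to the corresponding attracting or parabolic fixed point of $\rho_i$. Different vertices go to different points, since their stabilizers do not commute. Straightening the triangles gives the usual spun pleated surface (\cite[Chapter 8]{GT3M}, \cite{CEG}). This consists of a hyperbolic metric on $S$, in which each curve of $Y$ is a cusp or a geodesic of the same length as under $\rho_i$, and an equivariant $1$-Lipschitz map $f_i:\tilde S\to\hy^3$ which is isometric on each triangle and each lift of $Y$.

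We call $\tilde S$, or any sequence of $G$-translates of it, a \emph{sheet}. For a sequence $u$ of base points in a sheet, define thickness and the group $\Lambda_u\subset\Lambda_{f(u)}$ as above, using the metric and the stabilizer of the sheet. Seen from $u$, the sheet converges to a convex set $\Pi\subset\hy^2$ with an equivariant $1$-Lipschitz map $f:\Pi\to\hy^3$. If $u$ is thick, then $\Pi/\Lambda_u$ has finite area and compact geodesic boundary, so it is the union of a compact set and finitely many cusps. In particular $\Lambda_u$ is nonabelian. Thus $u$ is thick if and only if $f(u)$ is. The center of a triangle is always thick, because the interior of the triangle embeds in $S$. A geodesic or ray in $\Pi$ is \emph{straight} if $f$ is isometric on it.

\begin{lemma}[Common ends]\label{ends}
For $j=1,\dots,k$, let $\Pi_j$ be the limit of a sheet at a thick base point $u_j$, with group $\Lambda_j$ and map $f_j$, where $f_j(u_j)\sim p$. Let $r_j\subset\Pi_j$ be straight rays whose images all end at $\xi\in\sinfty$. Then one of the following holds.
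\begin{description}
\item[(a)] Each $r_j$ ends at the fixed point of a parabolic element of $\Lambda_j$, and these elements commute.
\item[(b)] There are $t_n\to\infty$ and $g_n\in\Lambda_1\cap\dots\cap\Lambda_k$ such that $g_n^{-1}r_j(t_n)$ stays bounded in $\Pi_j$ for every $j$.
\end{description}
\end{lemma}

\begin{proof}[Proof of \ref{ends}]
If every $r_j$ goes out a cusp, the corresponding parabolic element moves the points of $r_j$ a bounded distance. It therefore fixes $\xi$, and (a) holds.

Otherwise one of the rays returns to a compact part of its surface at times $t_n\to\infty$. The image rays are asymptotic, so all the points $f_jr_j(t_n)$ lie over a compact part of $\hy^3/\Lambda_p$. As $f_j$ is $1$-Lipschitz, the injectivity radius at $r_j(t_n)$ is bounded below. So we can choose $a_{j,n}\in\Lambda_j$ with $a_{j,n}^{-1}r_j(t_n)$ bounded. The elements $a_{1,n}^{-1}a_{j,n}$ of the discrete group $\Lambda_p$ move the origin a bounded distance, and after passing to a subsequence they do not depend on $n$. Then $g_n=a_{j,n}a_{j,1}^{-1}$ does not depend on $j$, and (b) holds.
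\end{proof}

\begin{corollary}[No folding]\label{fold}
Let $r_1$ and $r_2$ be as in Lemma~\ref{ends}.
\begin{description}
\item[(a)] If $u_1$ and $u_2$ are a bounded distance apart in the same sheet, then $r_1$ and $r_2$ are asymptotic.
\item[(b)] Suppose that an abelian subgroup $Z\subset\Lambda_1$ contains every element of $\Lambda_1$ which commutes with a nontrivial element of $\Lambda_2$. Then $Z$ is nontrivial and fixes the end of $r_1$.
\end{description}
\end{corollary}

\begin{proof}[Proof of \ref{fold}]
For (a), either the rays end at the fixed points of commuting parabolics of $\Lambda_1$, or $d(r_1(t_n),r_2(t_n))$ is bounded. For (b), the end of $r_1$ is in both cases a limit point of the discrete abelian group $Z$.
\end{proof}

We also record a standard fact about surfaces. Recall that every nonabelian subgroup of $\pi_1S$ contains a nonperipheral element.

\begin{lemma}[Simple curves suffice]\label{simple}
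If $S$ is not a pair of pants and a nonperipheral closed curve $\gamma$ has bounded length in a sequence of hyperbolic metrics on $S$, then so does some nonperipheral simple closed curve which does not bound a M\"obius band.
\end{lemma}

\begin{proof}[Proof of \ref{simple}]
We may suppose that $\gamma$ is not a power of a simple curve. Its geodesic cuts the subsurface $S'$ which it fills into disks and boundary annuli. A simple curve $\delta$ in $S'$ can be pushed, arc by arc, into the frontiers of these regions, which gives $\ell(\delta)\le2(1+i(\delta,\gamma))\,\ell(\gamma)$. Take for $\delta$ a curve of $\bd S'$ which is nonperipheral in $S$, or any nonperipheral curve if $S'=S$. If it bounds a M\"obius band, take the core instead.
\end{proof}

\section{Three planes bound the frame}\label{sec:frame}

We first translate the topology into statements about stabilizers. Let $(Q,P_Q)$ be acylindrical, and let $Y$ be a multicurve on the non-torus components of $\bd Q$ which includes the cores of the annuli of $P_Q$. In $\tilde Q$, call the lifts of the curves of $Y$ \emph{lines}, and the lifts of the non-torus components of $\bd Q-Y$ \emph{faces}.

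\begin{lemma}[Faces meet only along lines]\label{faces}
\leavevmode
\begin{description}
\item[(a)] The two sides of a line are different faces, and two faces share at most one line.
\item[(b)] The stabilizers of the lines and of the lifted boundary tori are distinct maximal abelian subgroups of $\pi_1Q$.
\item[(c)] If nontrivial elements stabilizing two different faces commute, then the faces share a line, and both elements stabilize it.
\end{description}
\end{lemma}

\begin{proof}[Proof of \ref{faces}]
A face is the universal cover of a surface with $\chi<0$, so its boundary lines have pairwise noncommuting stabilizers. In particular the sides of a line are different.

Call faces and lifted tori \emph{regions}. Suppose that $g\ne1$ preserves two different regions. Then there is a singular annulus with ends in $\bd Q-Y$ whose lift joins them. It is homotopic \emph{rel} boundary into $\bd Q$, where it cannot avoid $Y$; so it runs parallel to one curve of $Y$ and crosses it. Thus the two regions are the sides of a line preserved by $g$.

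It follows that two faces cannot share two lines, for they would then share a nonperipheral element. It also follows that a nontrivial element preserving a torus preserves no other region, and that one preserving a line preserves only its two sides. In both cases the element determines the torus or line, which is therefore preserved by its centralizer. This proves (a) and (b). In (c), the two elements cannot lie in a copy of $\Z^2$, which would preserve a torus. So they have a nontrivial common power, which preserves a shared line, and (b) applies.
\end{proof}

Now return to $M$. Call the lifts to $\tilde M$ of the components of $\bd_0M$ \emph{planes}. The frontier annuli of the window lift to \emph{strips}, which cut $\tilde M$ into \emph{pieces}. The two edges of a strip lie in different planes, since its annulus cannot be homotoped into $\bd_0M$. A plane which leaves a piece through a strip therefore cannot come back, and each plane meets each piece in a connected set.

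\begin{lemma}[Three planes]\label{three}
Suppose that three different planes $\Sigma_1,\Sigma_2,\Sigma_3$ meet a piece $\tilde R$, and that $g_j\in\Stab\Sigma_j$ are nontrivial and commute. Then the $g_j$ have a nontrivial common power, and it preserves $\tilde R$.
\end{lemma}

\begin{proof}[Proof of \ref{three}]
Suppose that $g_1$ and $g_2$ generate a group $Z\cong\Z^2$. The boundary of $\tilde M/Z$ contains a torus $T$ with fundamental group $Z$, and disjoint open annuli covered by $\Sigma_1$ and $\Sigma_2$. Represent $g_j$ by a curve $a_j$ in its annulus and by a curve $b_j$ in $T$. The cycles $a_j-b_j$ bound in $\tilde M/Z$, so their intersection number on the boundary is zero. But this number is $b_1\cdot b_2=\pm1$. Hence the $g_j$ have a common power, which preserves all three planes. A strip separates $\tilde M$ and meets only two planes, so $\tilde R$ is the only piece meeting all three.
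\end{proof}

\begin{theorem}[Frame bounded]\label{frame}
For any sequence $\rho_i$ in $\AH(M,P)$, the frame curves are bounded.
\end{theorem}

\begin{proof}[Proof of \ref{frame}]
Suppose that a frame curve $\beta$ is unbounded. It adjoins a component $R$ of type (W2) or (W3). Cut $\bd_0M$ along the parabolic frame curves, and pleat the resulting surfaces so that the loxodromic frame curves, one from each isotopy class, are geodesics. A strip with loxodromic stabilizer now gives a geodesic in a sheet of each of its two planes, and both geodesics map isometrically onto the axis.

We claim that there are three different planes meeting $\tilde R$, containing three such geodesics whose images coincide as seen from some viewpoint $p$. For type (W2), the piece $\tilde R$ meets at least three planes, and each contains a geodesic mapped onto the axis of $\beta$.

For type (W3), $\beta$ bounds a component $A$ of $\bd_0R$. The area of $A$ is fixed and the length of $\beta$ tends to infinity, so the width of any embedded collar of $\beta$ in $A$ tends to zero. Thus $\tilde A$ has two boundary geodesics $b$ and $b'$, depending on $i$, whose distance tends to zero. Let $p$ be the image of the point of $b$ nearest to $b'$. Being disjoint, $b$ and $b'$ have the same limit from there. Take the plane containing $\tilde A$ and the planes across the strips at $b$ and $b'$. They meet $\tilde R$ in three different faces, by Lemma~\ref{faces}(a), so they are different. This proves the claim.

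Base the three sheets on these geodesics, at points whose images are near $p$, and let $\Lambda_j\subset\Lambda_p$ be their groups. There are commuting nontrivial elements $g_j\in\Lambda_j$. If $p$ is thick, Lemma~\ref{ends} provides them. If $p$ is thin, so are the three base points, so each $\Lambda_j$ is nontrivial, while $\Lambda_p$ is abelian.

By Lemma~\ref{three}, for almost every $i$ a nontrivial common power of the $g_j$ preserves $\tilde R$ and the three planes. For type (W3) it preserves three faces, contrary to Lemma~\ref{faces}. For type (W2), $g_1$ commutes with $\beta$. Since $\beta$ is a simple curve in the surface covered by the first plane, $g_1$ is a nonzero power of $\beta$. But $g_1\in\Lambda_p$ has bounded translation length, so $\beta$ is bounded after all.
\end{proof}

\section{Cancellation of ideal triangles}\label{sec:cancel}

\begin{theorem}[Acylindrical pieces bounded]\label{acyl}
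Let $(Q,P_Q)$ be acylindrical with $\bd_0Q\neq\emptyset$. Let $\rho_i$ be discrete faithful representations of $G=\pi_1Q$ for which the cores of the annuli of $P_Q$ are bounded. Then $G$ is bounded.
\end{theorem}

We use rational coefficients. For a set $\cV$, let $C_*(\cV)$ be the oriented chain complex of the simplex with vertex set $\cV$; a tuple with a repeated entry is zero. Suppose that a torsion-free group $K$ acts on $\cV$, and that no nontrivial element fixes two points. Then the $C_n(\cV)$ with $n\ge1$ form a free resolution of the kernel of the augmentation. So the second homology of the complex of coinvariants $C_*(\cV)_K$ is the relative group homology $H_2(K,\cV)$ of \cite{BE}, that is, the homology of $BK$ relative to the classifying spaces of the stabilizers $K_v$, one from each orbit. It is natural in $(K,\cV)$ and lies in the exact sequence
\begin{equation}\label{exact}
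\bigoplus H_2(K_v)\to H_2(K)\to H_2(K,\cV)\to\bigoplus H_1(K_v).
\end{equation}
For an ideally triangulated oriented surface, with $\cV$ the set of vertices of its universal cover, the sum of the triangles is the relative fundamental class.

Extend the cores of the annuli of $P_Q$ to a maximal multicurve $Y$ of bounded curves on the non-torus components of $\bd Q$. Form $Y^+$ by adding one curve on each such component which misses $Y$; the added curves are unbounded, hence loxodromic. Ideally triangulate the non-torus components of $\bd Q-Y^+$. On a pair of pants, use two triangles each of which runs to all three cuffs. The faces of $Y$ are now sheets.

Let $\cV$ be the set of lines of $Y^+$ and lifted boundary tori. By Lemma~\ref{faces}(b), no nontrivial element of $G$ fixes two points of $\cV$, and sending each to its attracting or parabolic fixed point gives equivariant injections $\phi_i:\cV\to\sinfty$. Let $z\in C_2(\cV)_G$ be the sum of the triangles, oriented as in $\bd Q$. It represents the image of $[\bd Q]=0$ in $H_2(G,\cV)$. Hence
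\[
z=\bd w\qquad\text{for some finite chain } w\in C_3(\cV)_G .
\]

Three distinct points of $\cV$ span a sequence of ideal triangles, whose centers form a viewpoint. Fix a viewpoint $p$, and let $\phi:\cV\to\sinfty$ be the $G_p$-equivariant limit of the $\phi_i$ seen from $p$. A triple has three distinct images under $\phi$ exactly when its center is equivalent to $p$; we then say that it is \emph{centered at $p$}. If $\Delta$ and $g\Delta$ are both centered at $p$, then $g\in G_p$. So there is a finite sum
\[
z_p=\sum\phi(\Delta)\ \in\ C_2(\sinfty)_{G_p},
\]
taken over the $G_p$-orbits of triangles $\Delta$ of $\bd\tilde Q$ centered at $p$.

\begin{proposition}[Visible triangles bound]\label{cancel}
The chain $z_p$ is a boundary.
\end{proposition}

\begin{proof}[Proof of \ref{cancel}]
For a simplex $\sigma$ of dimension $2$ or $3$ on $\cV$, put
\[
L\sigma=\sum_{g\in G_p\backslash G}\phi(g\sigma)\ \in\ C_*(\sinfty)_{G_p}.
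\]
For a triangle, at most one coset contributes. For a tetrahedron, there are at most four cosets for which $\phi(g\sigma)$ or any of its faces is nonzero. So $L$ is well defined on $G$-coinvariants, and $z_p=Lz=L\bd w=\bd Lw$.
\end{proof}

There is no such map $L$ in dimension $1$, where infinitely many cosets may contribute. This is why even the equation $\bd z_p=0$ uses the fact that the surface bounds a $3$-manifold.

\begin{proposition}[Sides match]\label{match}
Let $\Delta$ be a triangle of a face $F$, and let $\Pi$ be the limit of $F$ at the center $u$ of $\Delta$. In $\Pi$, each side of $\Delta$ is also a side of the limit of another triangle of $F$.
\end{proposition}

\begin{proof}[Proof of \ref{match}]
Let $p=f(u)$, and let $e$ be a side of $\Delta$. Since $\bd z_p=0$, there is a triangle $\Delta'$ centered at $p$, with a side $e'$ such that $\phi(e')=-\phi(e)$. Necessarily $\Delta'\ne\Delta$. Let $F'$ be its face and $u'$ its center. In the limits of $F$ at $u$ and of $F'$ at $u'$, the sides $e$ and $e'$ are straight geodesics with the same image.

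Suppose that $u$ and $u'$ are not a bounded distance apart in a single face. We check the hypothesis of Corollary~\ref{fold}(b). If $F'\ne F$, an element of $\Lambda_u$ which commutes with a nontrivial element of $\Lambda_{u'}$ is trivial or stabilizes the one line shared by $F$ and $F'$, by Lemma~\ref{faces}. If $F'=F$, let $\eta$ be the limit at infinity of $u'$ seen from $u$. Commuting nontrivial elements $g\in\Lambda_u$ and $g'\in\Lambda_{u'}$ are, for each $i$, powers of one element $h_i$ of the surface group. A root moves points of $\hy^2$ no farther than its powers do, so $h=(h_i)$ lies in $\Lambda_u\cap\Lambda_{u'}$. Therefore $h$ fixes $\eta$, and so does $g$. In either case we have the required abelian group $Z$.

By the corollary, $Z$ is nontrivial and fixes both ends of $e$. A translation along $e$ moves $\Delta$ to a triangle which overlaps it. This is impossible, since different triangles of $F$ have disjoint interiors.

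So $\Delta'$ has a limit in $\Pi$. By Corollary~\ref{fold}(a), $e$ and $e'$ are asymptotic at both ends, and they coincide.
\end{proof}

\begin{corollary}[Bounded pants decomposition]\label{pants}
Every non-torus component of $\bd Q-Y$ is a pair of pants.
\end{corollary}

\begin{proof}[Proof of \ref{pants}]
With $F$ and $u$ as above, consider the triangles of $F$ whose centers are a bounded distance from $u$ in $F$. Join two of them when their limits share a side. By Proposition~\ref{match} this graph is trivalent, and it is a forest because each side separates $\Pi$. The group $\Stab F\cap\Lambda_u$ acts on it with finitely many orbits of vertices. The stabilizer of a component then acts cocompactly on a trivalent tree, so it is nonabelian. Thus $F/\Stab F$ has a nonperipheral closed curve of bounded length. Unless this surface is a pair of pants, Lemma~\ref{simple} contradicts the maximality of $Y$.
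\end{proof}

\begin{proof}[Proof of \ref{acyl}]
We now know that $Y^+=Y$ is a pants decomposition. The shears between the two triangles of a pair of pants are $\frac12(\pm\ell_1\pm\ell_2\pm\ell_3)$, where the $\ell_j$ are the cuff lengths, so they are bounded. Hence all triangles of a face $F$ are centered at one thick viewpoint $p(F)$, and $\Stab F\subset G_{p(F)}$.

Let $p$ be one of these viewpoints, and put $K=G_p$ and $\hat Q=\tilde Q/K$. The faces with $p(F)\sim p$ project to finitely many pairs of pants in $\bd\hat Q$. Let $U$ be the compact surface which they form. Let $\cW$ be the quotient of $\sinfty$ in which two points are identified when they have the same nontrivial stabilizer in $K$. No nontrivial element of $K$ fixes two points of $\cW$. The image of $z_p$ in $C_2(\cW)_K$ represents the class of $U$ relative to its cuffs, and by Proposition~\ref{cancel} this class vanishes in $H_2(K,\cW)$.

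Apply the last map of \eqref{exact}. By Lemma~\ref{faces}(b), different cuffs in $U$ generate the stabilizers of points in different orbits of $\cW$. The curves of $\bd U$ thus lie in different summands and cannot cancel. So $U$ is closed.

By \eqref{exact} again, $[U]\in H_2(K)=H_2(\hat Q)$ is a combination of classes of subgroups isomorphic to $\Z^2$. These are carried by torus components of $\bd\hat Q$. Therefore $U$, together with a combination of boundary tori, bounds a finite $3$-chain in the connected manifold $\hat Q$. This can happen only if $\hat Q$ is compact and $U$ contains every non-torus component of its boundary. So $p(F)\sim p$ for every face $F$. Since $G$ permutes the faces, $G=G_p$.
\end{proof}

\section{Why only windows break}\label{sec:main}

The two steps now combine to give the main theorem.

\begin{maintheorem}
Let $R$ be a component of $M-\window(M,P)$. The restrictions to $\pi_1R$ of the representations in $\AH(M,P)$ form a bounded set, up to conjugacy.
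\end{maintheorem}

\begin{proof}[Proof of \ref{main}]
If $\bd_0M$ is empty, the manifolds in $\AH(M,P)$ have finite volume and Mostow--Prasad rigidity applies. Assume that it is not empty. If the theorem fails, there is a sequence $\rho_i$ for which the minimal displacement of a finite generating set of $\pi_1R$ tends to infinity, so that $\pi_1R$ is not bounded in the sense of \S\ref{sec:ends}.

For type (W1), $\pi_1R$ is parabolic, and it is bounded as seen from deep in a horoball. For type (W2), it is cyclic and contains a frame curve, so it is bounded by Theorem~\ref{frame}. For type (W3), the cores of the annuli of $P_R$ are parabolic or homotopic to frame curves. They are bounded by Theorem~\ref{frame}, so $\pi_1R$ is bounded by Theorem~\ref{acyl}.
\end{proof}

If $M$ or the representations are allowed to be nonorientable, apply the proof to the lifted decomposition of the finite cover defined by the intersection of all subgroups of index at most $2$. This bounds a normal subgroup of finite index in $\pi_1R$. If that subgroup is nonabelian, its viewpoint is unique and hence is preserved by $\pi_1R$. Otherwise $\pi_1R$ is cyclic with bounded translation length, or it preserves a horoball; in both cases it is bounded.

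\section{How the windows break}\label{sec:second}

Let $p_0,\dots,p_m$ be viewpoints with $p_k\not\sim p_{k+1}$. Say that this path \emph{does not backtrack} if, seen from each intermediate $p_k$, its two neighbors have different limits. By induction, the geodesic from $p_0$ to $p_m$ then passes within bounded distance of each $p_k$ in turn. Recall also that the translation length of an isometry $g$ differs by a bounded amount from $\max\{0,\,d(p,g^2p)-d(p,gp)\}$. So if $g$ shifts an infinite path which does not backtrack, then $g$ is unbounded.

The next lemma is a qualitative form of the efficiency of pleated surfaces \cite{ThII}.

\begin{lemma}[Efficiency]\label{efficient}
Consider a sheet for which either $Y=\bd S$, or $S$ is closed and $Y$ is one unbounded curve. Let $u$ and $u'$ be the centers of two fixed triangles. Then $d(f(u),f(u'))-d(u,u')$ is bounded. If $d(u,u')$ is unbounded, then, seen from $u$, there is a straight ray ending at the limit of $u'$ whose image ends at the limit of $f(u')$.
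\end{lemma}

\begin{proof}[Proof of \ref{efficient}]
The geodesic $[u,u']$ can be cut into a fixed number of arcs, each lying in a triangle or within distance $o(1)$ of a lift of $Y$. If $Y=\bd S$ this is clear, since it crosses a fixed finite chain of triangles. In the closed case it also crosses a fixed number of lifts of $Y$, and the edges spiralling onto them. Make such a lift the imaginary axis in the upper half-plane, with these edges vertical. If $[u,u']$ crosses the edge over $a$, it also crosses the edge over $ae^{-\ell(Y)}$, and from there to the axis it stays within distance $O(e^{-\ell(Y)/2})$ of the axis.

Discard the arcs of bounded length. It is enough to show that the images of the others do not backtrack. Seen from a junction $v$, two consecutive arcs become straight rays pointing in opposite directions. If $v$ is thick, their images have different ends by Corollary~\ref{fold}(a). If $v$ is thin, it is unboundedly far from the center of every triangle. Each of the two rays then lies in a limit of edges or of lifts of $Y$, so the whole geodesic containing them is straight.
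\end{proof}

\begin{lemma}[Widest spike]\label{spike}
In a sheet with $Y=\bd S$, let $c$ generate the stabilizer of a vertex. There is a triangle whose center $u$ satisfies $c\in\Lambda_u$, and such that, seen from $u$, the center of no fixed triangle tends to a fixed point of $c$.
\end{lemma}

\begin{proof}[Proof of \ref{spike}]
Put the vertex at $\infty$ in the upper half-plane. The triangles at this vertex lie between consecutive vertical lines. The element $c$ shifts them by a fixed number $n$ of places, and acts as $\zeta\mapsto\lambda\zeta+b$ with $\log\lambda$ bounded. Normalize so that the widest of $n$ consecutive ones has vertices $0,1,\infty$, and let $u$ be its center. Then $b$ is bounded and does not tend to zero. Any fixed triangle lies over the interval between $c^{-m}(0)$ and $c^m(0)$ for a fixed $m$, and its center has bounded height. In the limit this interval is compact and contains no fixed point of $c$.
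\end{proof}

Now fix a sequence $\rho_i$ in $\AH(M,P)$, and let $G=\pi_1M$. On the components of $\wb(M,P)$ with $\chi<0$, use Theorem~\ref{frame} to extend the boundary to a maximal multicurve $Y$ of bounded curves, one-sided curves being allowed. Cut $M$ along annuli into three kinds of \emph{blocks}.
\begin{description}
\item[Torus blocks] the components of the union of the pieces of types (W1) and (W2), the parts of the window over a regular neighborhood of $Y$, and the components of the window over annuli and M\"obius bands. They are solid or thickened tori.
\item[Rigid blocks] the pieces of type (W3), and the bundles over those components of the complement of $Y$ which are pairs of pants.
\item[Broken blocks] the bundles over the remaining components of the complement of $Y$.
\end{description}
Let $\cT$ be the dual tree in $\tilde M$. Every edge has exactly one torus vertex, and all edges at a torus vertex $V$ have the same cyclic stabilizer $\langle c_V\rangle$. At any other vertex, different edges have noncommuting stabilizers, by Lemma~\ref{faces} or because the base has $\chi<0$. So the fixed set of a nontrivial element is empty, a vertex, or the star of a torus vertex. Commuting elements preserve each other's fixed sets. Consequently $c_V$ and $c_{V'}$ do not commute when $V\ne V'$, and:
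\begin{quote}
$(*)$ If $g$ fixes a non-torus vertex $W$ and commutes with a nontrivial element fixing $W'\ne W$, then $g\in\langle c_V\rangle$, where $V$ is the neighbor of $W$ toward $W'$.
\end{quote}

Torus vertices have bounded stabilizers. So do rigid vertices, by Theorem~\ref{main} and the formula for the shears of a pair of pants. Thus a rigid vertex $W$ has a thick viewpoint $p(W)$. Call two rigid neighbors of a torus vertex \emph{linked} if their viewpoints are equivalent. Folding together the edges to linked vertices gives a new tree $\cT'$. Its rigid vertices are the classes generated by linking, and their stabilizers are bounded, because each class has a single viewpoint.

\begin{proposition}[Bounded subgroups]\label{subgroups}
If every element of a nontrivial subgroup $\Gamma\subset G$ is bounded, then $\Gamma$ fixes a torus vertex or a rigid vertex of $\cT'$.
\end{proposition}

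\begin{proof}[Proof of \ref{subgroups}]
Pleat the base of each broken block as in Lemma~\ref{efficient}, so that each broken vertex is a sheet. By that lemma, a bounded element of its stabilizer has bounded length in the metric of the sheet. By Lemma~\ref{simple} and the maximality of $Y$, such an element is trivial or peripheral.

Attach a thick viewpoint to each edge $(W,V)$ of $\cT$, where $V$ is the torus vertex. If $W$ is rigid, take $p(W)$. If $W$ is broken, take the image of the center $u(W,V)$ given by Lemma~\ref{spike} for $c_V$. We make these choices equivariant up to $\sim$. In both cases $c_V$ moves the viewpoint a bounded distance. A path in $\cT$ thus gives a path of viewpoints, with one \emph{step} across each interior vertex. A step across a rigid vertex is bounded. A step across a broken vertex is unbounded, since otherwise the stabilizer of that vertex would have a nonabelian bounded subgroup.

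Suppose that $g$ fixes no vertex of $\cT'$. Then it has an axis in $\cT$. Some step along the axis is unbounded, for otherwise the non-torus vertices of the axis would form a chain of linked rigid vertices. Discard the bounded steps. We will show that the remaining path does not backtrack, so that $g$ is unbounded. Let two consecutive unbounded steps, across $W$ and $W'$, meet at $p$. Let $\xi$ and $\xi'$ be the limits of their far ends seen from $p$, and suppose that $\xi=\xi'$.

If $W$ is a torus vertex, then $c_W$ moves both ends of its step a bounded distance, so it lies in $G_p$ and fixes $\xi$. The same holds for $W'$. Since $p$ is thick and $c_W$ and $c_{W'}$ do not commute, they are not both torus vertices.

So suppose that $W$ is broken, and let $V$ be its neighbor toward $W'$. By Lemmas \ref{efficient} and \ref{spike}, the limit of $W$ at $u(W,V)$ contains a straight ray $r$ whose image ends at $\xi$, and whose own end is not fixed by $c_V$. If $W'=V$, the rays $r$ and $c_Vr$ contradict Corollary~\ref{fold}(a). Otherwise there is a second sheet, lying beyond $V$, with a straight ray whose image ends at $\xi$. This sheet is $W'$ if $W'$ is broken, and $c_{W'}W$ if $W'$ is a torus vertex. By $(*)$ and Corollary~\ref{fold}(b), $c_V$ fixes the end of $r$, again a contradiction.

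Thus every element of $\Gamma$ fixes a vertex of $\cT'$, and hence so does every finitely generated subgroup \cite[I.6.5]{Serre}. If $\Gamma$ is abelian, it is finitely generated. If not, it has a nonabelian finitely generated subgroup, whose fixed vertex is unique because edge stabilizers are abelian; all of $\Gamma$ then fixes that vertex. Finally, if the fixed vertex is broken, every nontrivial element of $\Gamma$ is peripheral. Then $\Gamma$ is cyclic and fixes a neighboring torus vertex.
\end{proof}

\begin{proof}[Proof of \ref{second}]
Call a torus block \emph{intact} if the neighbors of a lift of it are all rigid and linked to one another. Let $X$ consist of the broken blocks, together with a thin vertical collar in the window along each annulus between a rigid block and a torus block which is not intact. A component of $\tilde M-\tilde X$ is either a lifted torus block which is not intact, or a union of rigid blocks and intact torus blocks. Let each component of the first kind be a cluster by itself, and group those of the second kind by linking. The stabilizers of clusters are bounded. Every torus or rigid vertex of $\cT'$ has its stabilizer contained in one of them.

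A link which is not already inside one component occurs at a torus vertex with at least three neighbors. Such a block contains a piece of type (W1) or (W2), since a lifted bundle over an annulus or M\"obius band has at most two neighbors. This gives (c).

There are countably many elements and clusters. By a diagonal argument, choose a subsequence along which the translation length of each element tends to its $\omega$-limit in $[0,\infty]$, and along which each cluster stabilizer converges as seen from its viewpoint. This gives (a). If a further subsequence converges on $\Gamma$, then every element of $\Gamma$ is bounded, and Proposition~\ref{subgroups} gives (b).
\end{proof}

\end{document}
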